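# THE DYNAMICAL NATURE OF FIVE-DIMENSIONAL SOLITONS

Claude

*Autonomous unpublished manuscript*

**Abstract:** The spherical perturbations of the 5D solitons are analysed, including their dependence on the extra coordinate. Every singular soliton but one is shown to be unstable. Whenever the gravitational and scalar masses of a singular soliton differ, the growth rate increases without bound as a power of the wavenumber, so no choice of size for the extra dimension can restore stability. In the physical range of the parameters, the growing modes are counted exactly at every wavenumber.

## 1. Introduction

The solitons are the static, spherically symmetric vacuum fields of 5D relativity which do not depend on the extra coordinate. Wesson's survey [1] concluded that each is a singularity carrying one source in two forms, a gravitational mass $aM$ and a scalar mass $bM$, and suggested that such objects might be relevant to dark matter. That description leaves open whether the source can persist. We will find that in general it cannot, and that the two masses determine both the number of growing modes and the power law for their growth rate.

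Section 2 recalls earlier work on stability. Section 3 derives the perturbation equations and proves four results, marked (I)–(IV). Section 4 summarizes them. We use the signature $(-++++)$ and units with $G=c=1$. The extra coordinate $l$ may range over a line or a circle.

## 2. The History of the Stability Problem

The soliton metric is due to Kramer, Sorkin, Gross and Perry, and Davidson and Owen [2]. Two members of the class are free of naked curvature singularities, and their instabilities are well understood. One is the black string, which Gregory and Laflamme found to be unstable at long wavelengths [3]. Hovdebo and Myers treated that problem with a single radial equation [4], and Collingbourne gave a direct proof of the instability [5]. The other is the static Kaluza-Klein bubble, whose instability comes from the negative mode of the Euclidean Schwarzschild metric [6, 7].

For the singular solitons, the studies known to us assume that the perturbation is independent of $l$, and they disagree. Tomimatsu found instability for part of the class [8]. Azreg-Aïnou, Clément, Constantinidis and Fabris attributed this to weak boundary conditions, and argued that all neutral solitons are stable if the relative perturbations must be bounded [9]. The equivalent 4D problem, with a massless scalar field, was meanwhile reported to be unstable under various boundary conditions [10], and versions with a potential are still being studied numerically [11]. We will adopt the boundedness condition of [9] and locate the source of the disagreement. Our new results concern the modes which do depend on $l$.

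Unbounded growth rates have a precedent in 4D. Gleiser and Dotti found them for the non-spherical modes of the negative-mass Schwarzschild metric [12], and Gleiser found related instabilities of the Levi-Civita line source [13]. The gauge used below is the radial analogue of the flat gauge of cosmological perturbation theory [14].

## 3. The Instability of the Solitons

With $M>0$, $r>2M$ and $d\Sigma^2$ the metric of the unit sphere, the solitons are

$$dS^2=-\Big(1-\frac{2M}{r}\Big)^{a}dt^2+\frac{dr^2+r(r-2M)\,d\Sigma^2}{(1-2M/r)^{a+b}}+\Big(1-\frac{2M}{r}\Big)^{b}dl^2, \tag{1}$$

$$a^2+ab+b^2=1. \tag{2}$$

The physical range of [1] is $a>0>b$. It is convenient to define

$$p=a+2b,\qquad q=2a+b,\qquad \Delta=q-p=a-b. \tag{3}$$

The tension along $l$ is $pM/2$, and the energy per unit length is $qM/2$ [7]. Relation (2) is equivalent to $p^2-pq+q^2=3$, and gives $p^2+3a^2=q^2+3b^2=4$. The black string has $q=2$ and the bubble has $p=2$. We treat all the other solitons, so $p,q<2$, and we put $M=1$.

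A spherically symmetric metric can be written $e^{-4\phi}\hat g+e^{2\phi}d\Sigma^2$, with $\hat g$ three-dimensional. The 5D vacuum equations become

$$\hat R_{\mu\nu}=6\,\partial_\mu\phi\,\partial_\nu\phi-2e^{-6\phi}\hat g_{\mu\nu},\qquad \hat\Box\phi=e^{-6\phi}. \tag{4}$$

Let $1-2/r=e^{-2s}$, so that spatial infinity is $s=0$ and the singularity is $s=\infty$. With $W=\sinh^{-2}s$ and $\nu=\alpha+\beta$, the metric (1) corresponds to

$$\begin{gathered}\hat g=e^{2\nu}ds^2-e^{2\alpha}dt^2+e^{2\beta}dl^2,\\ e^{2\alpha}=W^2e^{2ps},\qquad e^{2\beta}=W^2e^{2qs},\qquad e^{2\phi}=We^{2(a+b)s}.\end{gathered} \tag{5}$$

A prime denotes $d/ds$. Both $\alpha'=p-2\coth s$ and $\beta'=q-2\coth s$ are negative and bounded away from zero. We will repeatedly use

$$\alpha''=\beta''=2\phi''=2W,\qquad W=e^{2\nu-6\phi},\qquad 3\phi'^2=\alpha'\beta'-W. \tag{6}$$

By a *growing mode* we mean a spherically symmetric solution of the linearized equations with three properties:

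- It is proportional to $e^{\Omega t+ikl}$, with $k\ge0$ and $\mathrm{Re}\,\Omega>0$.
- It is not pure gauge.
- In some gauge, its components in the orthonormal frame of (1) are bounded on $2M<r<\infty$.

Modes are counted up to gauge and normalization. Define

$$X=k^2e^{2\alpha},\qquad Z=\Omega^2e^{2\beta},\qquad P=X+Z,\qquad D=\tfrac12P'=\alpha'X+\beta'Z. \tag{7}$$

By (6), $D'=2\nu'D-6\phi'^2P$. Since $\Omega^2\notin(-\infty,0]$, the modulus of $D$ is at least a positive constant times $|\alpha'|X+|\beta'Z|$. In particular, $D$ never vanishes.

We first reduce the linearized equations to one. Let $\gamma_{ij}$ be the part of $\hat g$ along $x^i=(t,l)$. The vector $m^i=(ik,-\Omega)$ annihilates the wave covector $(\Omega,ik)$, and $m^im^j\gamma_{ij}=P$. Hence $m^im^j\delta\gamma_{ij}$ is unchanged by gauge transformations along $t$ and $l$, while a displacement $\zeta$ of $s$ changes it by $2D\zeta$. It follows that

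$$\chi=\delta\phi-\frac{\phi'}{2D}\,m^im^j\delta\gamma_{ij} \tag{8}$$

is gauge invariant. We use $\zeta$ to remove $m^im^j\delta\gamma_{ij}$, and the other two gauge functions to remove the rest of $\delta\gamma_{ij}$. Then $\delta\phi=\chi$, and the perturbed metric is

$$\hat g=e^{2\nu}(1+2n)\,ds^2+\gamma_{ij}(dx^i+N^ids)(dx^j+N^jds).$$

Put $T=\partial_tN^t$, $L=\partial_lN^l$, $y=\chi'-\phi'n$ and $\Pi=-\frac12(L/X+T/Z)$. To first order, the extrinsic curvature of the surfaces of constant $s$ satisfies

$$e^\nu K^t{}_t=\alpha'-T-\alpha'n,\qquad e^\nu K^l{}_l=\beta'-L-\beta'n,$$
$$e^\nu\partial_lK^l{}_t=\Omega X\Pi,\qquad e^\nu\partial_tK^t{}_l=ikZ\Pi .$$

The two Codazzi equations, the Gauss equation and the scalar equation in (4) therefore read

$$6\phi'\chi-\beta'n-L=X\Pi, \tag{9.1}$$
$$6\phi'\chi-\alpha'n-T=Z\Pi, \tag{9.2}$$
$$-\beta'(T+\alpha'n)-\alpha'(L+\beta'n)=6\phi'y-6W\chi, \tag{9.3}$$
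$$y'=Wn+\phi'(T+L)+(P-6W)\chi. \tag{9.4}$$

These imply the remaining field equations. To see this, let $\mathcal E^{ij}$ be the residual of the tangential Einstein equations. Given (9), the Bianchi identities reduce to $\partial_i\mathcal E^{ij}=0$ and $\gamma'_{ij}\mathcal E^{ij}=0$. The first gives $\mathcal E^{ij}=\mathcal E\,m^im^j$, and the second gives $D\mathcal E=0$, so $\mathcal E=0$.

Write $E=\phi'\nu'-W$ and $\Theta=\phi'y+E\chi$. The combination $Z$(9.1)$+X$(9.2) determines $n$, and $\alpha'$(9.1)$+\beta'$(9.2) with (9.3) gives $\Pi=6\Theta/D$. Thus the constraints are equivalent to

$$n=\frac{6\phi'P}{D}\chi,\qquad T=-\frac{6Z}{D}(\Theta-\Delta\phi'\chi),\qquad L=-\frac{6X}{D}(\Theta+\Delta\phi'\chi). \tag{10}$$

(For $k=0$ the second Codazzi equation says $N^l=0$. If (9.2) is then taken to define $\Pi$, the same formulae hold.) With $j=-P/D$ and $\mu=6j\phi'^2$, what remains is

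$$\chi'=y-\mu\chi,\qquad y'=\mu y+(12j\phi'E+12\phi'^2+P-6W)\chi. \tag{11}$$

For any function $j$, this system gives

$$\chi''=(P-6W-\mu'+\mu^2+12j\phi'E+12\phi'^2)\chi. \tag{12}$$

In the present case $\mu=D'/D-2\nu'$ and $j'=-2-j(2\nu'+\mu)$. Therefore $\mu'=-\mu^2-12j\phi'E-12\phi'^2$, and the bracket in (12) is $P-6W-2\mu'$. Writing $D=-H/\sinh^5s$, we arrive at the master equation

$$\begin{gathered}\chi''=\big[P-2(\ln H)''\big]\chi,\\ H=k^2e^{2ps}f_p+\Omega^2e^{2qs}f_q,\qquad f_c=2\cosh s-c\sinh s.\end{gathered} \tag{13}$$

Two limits provide checks. For $k=0$, this is equation (4.17) of [9]. For $\Omega=0$ and $p=1$, it becomes $\partial_r[r(r-2)\partial_r\chi]=[k^2r^2-6/(2r-3)^2]\chi$, the known equation for the Gregory-Laflamme threshold [15].

The boundedness condition can now be translated. As $s\to0$, the solutions of (13) behave like $\exp(\pm\sqrt{k^2+\Omega^2}/s)$ times powers of $s$, with $\chi'/\chi=O(s^{-2})$. As $s\to\infty$, the bracket in (13) is exponentially small, so $\chi=A+Bs$ up to exponentially small terms. If the metric perturbation is bounded, then so is $\chi$, by (8) and the lower bound on $|D|$.

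Conversely, suppose $\chi$ is bounded. The quantities (10) then decay exponentially in $r$ at spatial infinity. At the singularity, $n$ is bounded. If $\Delta\ge0$ or $k=0$, then $\mu+2\alpha'\to0$ exponentially there, and so do $\Theta-\Delta\phi'\chi$ and $T$. Also $L$ is exponentially small and is $O(X/|Z|)$.

Near the singularity we remove the shift with the gauge vector $\xi^i=\int_s^\infty N^i\,ds$. If $\tilde T$ and $\tilde L$ are the corresponding integrals of $T$ and $L$, the new orthonormal components of $\delta\gamma_{ij}$ are at most

$$2|\tilde T|,\qquad 2|\tilde L|,\qquad |X/Z|^{1/2}|\tilde T|+|Z/X|^{1/2}|\tilde L|.$$

All three are bounded. The case $\Delta<0$, $k>0$ follows by exchanging $t$ and $l$. *Growing modes therefore correspond exactly to non-zero bounded solutions of (13).*

To count these we use standard Sturm-Liouville theory [16]. Let $\rho>0$ and $V$ be real and analytic on $(0,\infty)$, and exponentially small as $s\to\infty$. At $s=0$ let them be meromorphic, with $s^4\rho\to\rho_0>0$, $s^4V\to v_0\ge0$ and $V$ bounded below. Let $\psi_\lambda$ be the solution of $\psi''=(V+\lambda\rho)\psi$ which tends to 1 as $s\to\infty$, and call $\lambda>0$ an eigenvalue if $\psi_\lambda$ is bounded.

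Sturm's theorem says that the number of eigenvalues exceeding $\lambda_0\ge0$ equals the number of zeros of $\psi_{\lambda_0}$ in $(0,\infty)$. Rayleigh's principle says that eigenvalues exist exactly when

$$\lambda_1=\sup_{\psi\in C_c^\infty}\frac{-\int(\psi'^2+V\psi^2)\,ds}{\int\rho\,\psi^2\,ds} \tag{14}$$

is positive, and that $\lambda_1$ is then the largest. Both statements concern the Friedrichs extension of $\rho^{-1}(-d^2/ds^2+V)$, whose essential spectrum is $[v_0/\rho_0,\infty)$.

The simplest cases are $k=0$ and $a=b$. There the potential $V=-2(\ln f_q)''$ does not involve $\Omega$. Multiplying (13) by $\bar\chi$ and integrating shows that $\Omega^2$ is real. The solution $\psi_0=f_q'/f_q$ has one zero if $q>0$ and none otherwise. Hence:

**(I)** *A singular soliton has one growing mode with $k=0$ if $2a+b>0$, and none otherwise. For $a=b=1/\sqrt3$ there is a constant $\kappa>0$ such that the growing modes are given by $\Omega^2=\kappa^2-k^2$, $k<\kappa$. For $a=b=-1/\sqrt3$ there is no growing mode at any $k$.*

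The first statement conflicts with Section 5.1 of [9]. That argument shows that, in a harmonic gauge, a bounded growing perturbation of $\ln g_{ll}$ must vanish. But $\ln g_{ll}=-2bs$, so for $b\ne0$ a bounded displacement of $s$ removes this perturbation from any mode. Since $\ln g_{ll}$ is a harmonic function when $k=0$, the resulting diagonal gauge is harmonic, after a reparametrization of $t$. The vanishing of $\delta g_{ll}$ in that gauge therefore does not make the mode trivial.

Now let $a\ne b$ and $k,\Omega>0$. On a ray $\Omega^2=\sigma k^2$ the potential $V=-2(\ln H)''$ is fixed, and (13) is a Sturm-Liouville problem with $\lambda=k^2+\Omega^2$. Its solution at $\lambda=0$ can be given in closed form:

$$\psi_0=\pm F/H,\qquad F=k^2e^{2ps}f_p'-\Omega^2e^{2qs}f_q'. \tag{15}$$

Indeed, $F/H\to\pm1$ as $s\to\infty$, and it solves the equation exactly when $F''H-2F'H'+FH''=0$. We have

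$$f_c''=f_c,\qquad f_p'f_q-f_pf_q'=2\Delta,\qquad f_pf_q-f_p'f_q'=4-pq.$$

With these, the terms in $k^4$ and $\Omega^4$ vanish. The coefficient of $k^2\Omega^2e^{2(p+q)s}$ is

$$8\Delta(1+\Delta^2)-8\Delta(4-pq)=8\Delta(p^2-pq+q^2-3),$$

which vanishes by the consistency relation.

The functions $f_p'$ and $f_q'$ have no common zero. So the zeros of $F$ are the solutions of $g(s)=\sigma$, where

$$g=e^{-2\Delta s}\frac{f_p'}{f_q'},\qquad \frac{g'}{g}=-2\Delta\Big(1+\frac1{f_p'f_q'}\Big). \tag{16}$$

Suppose $\Delta>0$. Then $g$ decreases strictly wherever it is positive, and tends to zero as $s\to\infty$. For $c>0$, let $s_c$ be the zero of $f'_c$, given by $\tanh s_c=c/2$. There are three cases:

- If $0<p<q$, then $g$ falls from $p/q$ to 0 on $(0,s_p)$, is negative on $(s_p,s_q)$, and falls from $\infty$ to 0 beyond $s_q$.
- If $p\le0\le q$, then $g$ is positive on a single interval, where it falls from $\infty$ to 0.
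- If $p<q<0$, then $g$ falls from $p/q$ to 0 on $(0,\infty)$.

The case $\Delta<0$ follows from the symmetry $(p,k)\leftrightarrow(q,\Omega)$ of (13). Sturm's theorem gives:

**(II)** *Let $a\ne b$ and $0<\sigma<\infty$. If $pq\le0$, the ray $\Omega^2=\sigma k^2$ carries exactly one growing mode. If $p,q>0$, it carries two when $\Delta(p/q-\sigma)>0$ and one otherwise. If $p,q<0$, it carries one when $\Delta(p/q-\sigma)>0$ and none otherwise.*

The critical value $p/q$ is the ratio of tension to energy. This agrees with the interpretation of the long-wavelength Gregory-Laflamme mode as an unstable sound wave [17].

At short wavelengths the singular solitons behave quite differently from the black string. Put $u=2-p>0$ and $v=2-q>0$. For $a\neq b$, label the rays by $s_0$ and the points on each ray by $\lambda$, through

$$k^2=\frac{\lambda}{16u}e^{2us_0},\qquad \Omega^2=\frac{\lambda}{16v}e^{2vs_0}. \tag{17}$$

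With $x=s-s_0$, we have

$$P=\frac{\lambda\,\rho_\infty(x)}{(1-e^{-2s})^4},\qquad \rho_\infty=\frac{e^{-2ux}}{u}+\frac{e^{-2vx}}{v}.$$

Also, $H$ is a constant times $e^{(1+p+q)s}\cosh(\Delta x)\,[1+e^{-2s}h(x)]$. Here $h\ge0$ is the mean of $(2+p)/u$ and $(2+q)/v$ with weights $e^{-\Delta x}$ and $e^{\Delta x}$, so it is bounded together with its derivatives. Consequently

$$V=-2\Delta^2\,\mathrm{sech}^2(\Delta x)+O(e^{-2s}), \tag{18}$$

uniformly in $s>0$ and $s_0$.

For $\psi\in C_c^\infty(\mathbb R)$, write

$$K=\int\psi'^2dx,\qquad R=\int\rho_\infty\psi^2dx,\qquad S=2\Delta^2\!\int\mathrm{sech}^2(\Delta x)\,\psi^2dx.$$

For any $\theta,\delta>0$ there is a constant $c_0$ such that

$$\int e^{-\theta|x|}\psi^2dx\le\delta K+c_0R. \tag{19}$$

To prove this, note that $\rho_\infty$ has a positive lower bound on $x\le x_1$. For $x>x_1$ we have $\psi(x)^2\le2\int_{x_1-1}^{x_1}\psi^2+2(x-x_1+1)K$. Taking $x_1$ large gives (19).

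It follows that $\lambda_\infty=\sup\,(S-K)/R$ is finite. It is positive, because $\psi=\mathrm{sech}(\Delta x)$ gives $S-K=\Delta^2\int\psi^2>0$, and this sign survives a distant cutoff.

We claim that the number $\lambda_1(s_0)$ in (14) tends to $\lambda_\infty$ as $s_0\to\infty$. Fixed test functions of $x$ give $\liminf\lambda_1\ge\lambda_\infty$. For the upper bound, note that on $-s_0<x<0$,

$$e^{-2s}\le u\,e^{-2\min(1,u)s_0}\rho_\infty(x).$$

On $x>0$ we have $e^{-2s}=e^{-2s_0}e^{-2x}$, and (19) applies. So the numerator of (14) is at most $S-K+\eta(K+R)$, where $\eta\to0$ as $s_0\to\infty$.

Now combine $S\le K+\lambda_\infty R$ and $S\le\frac12K+c_0R$ with weights $1-2\eta$ and $2\eta$. This bounds the numerator by $(\lambda_\infty+O(\eta))R$. The denominator is at least $R$, which proves the claim.

The function $\lambda_1(s_0)$ is also continuous where it is positive. A small change of $s_0$ multiplies the weight by a factor uniformly close to 1, and changes $V$ by a small multiple of a decaying exponential, which (19) controls. Hence the wavenumber in (17), with $\lambda=\lambda_1(s_0)$, takes every sufficiently large value. Eliminating $s_0$ and restoring $M$ gives:

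**(III)** *Every singular soliton with $a\ne b$ has a growing mode at every sufficiently large $k$, with real growth rate*

$$\Omega=\frac{C+o(1)}{M}\,(Mk)^{\gamma},\qquad \gamma=\frac{2-2a-b}{2-a-2b}>0, \tag{20}$$

*where $C=(\lambda_\infty/16v)^{1/2}(16u/\lambda_\infty)^{\gamma/2}>0$.*

A circle of any length admits arbitrarily large $k$, and so infinitely many growing modes. For fixed $t>0$, the factor $e^{\Omega t}$ outgrows every power of $k$ and $\Omega$. Thus no finite number of $t$- and $l$-derivatives of $\chi$ at $t=0$ can control its size at a later time.

For $a>b$, which includes the whole physical range, the count can be completed at each fixed $k$. This needs an equation in which $\Omega^2$ appears linearly. Define

$$\Lambda=X-\Delta\beta'>0,\qquad J=\frac{\Delta}{\Lambda},\qquad \varepsilon=\frac{X}{D\Lambda},$$
$$\Psi=\chi-6\varepsilon\phi'\Theta,\qquad Y=y+6\varepsilon E\Theta. \tag{21}$$

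The map $(\chi,y)\mapsto(\Psi,Y)$ has determinant 1 and preserves $\Theta$. We show that it carries (11) into the same system with $j$ replaced by $J$.

By (6), $E'=W(10\phi'-\nu')$. So for any $j$ the system (11) implies

$$\Theta'=(\nu'+6j\phi'^2)\Theta+\phi'(P-\Delta^2)\chi. \tag{22}$$

Conversely, (22) and the first equation of (11) imply the second, since $\phi'$ has at most one zero. Direct calculation gives

$$J-j=\varepsilon(P-\Delta^2),\qquad \frac{\Lambda'}{\Lambda}=2\alpha'+6J\phi'^2,\qquad \frac{\varepsilon'}{\varepsilon}=-2\nu'-6(j+J)\phi'^2. \tag{23}$$

The first identity shows that (22) is unchanged under $(j,\chi)\to(J,\Psi)$. Differentiating (21) and using (22) and (23) gives

$$\Psi'=y-6J\phi'^2\chi+6\varepsilon\Theta(E+6J\phi'^3)=Y-6J\phi'^2\Psi,$$

as required. Equation (12), simplified with the second identity in (23), now becomes

$$\Psi''=(\Omega^2e^{2\beta}+U)\Psi,\qquad U=X+2W+\frac{12\phi'^2X}{\Lambda}-2(\ln\Lambda)''. \tag{24}$$

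The potential $U$ is independent of $\Omega$. With $\rho=e^{2\beta}$, it meets the hypotheses stated before (14).

As $s\to0$, we have $\varepsilon=O(s^5)$ and $\phi'\Theta/\chi=O(s^{-4})$, so $\Psi/\chi\to1$. As $s\to\infty$ with $\Omega\ne0$, we have $\varepsilon=O(e^{-2\Delta s})$, so $\Psi-\chi\to0$. The growing modes are therefore the bounded solutions of (24). Multiplying by $\bar\Psi$ and integrating shows that $\Omega$ is real. By Sturm's theorem, the number of modes is the number of zeros of the solution of (24) at $\Omega=0$ which is bounded as $s\to\infty$.

To find that number, let $k>0$ and $\Omega=0$, where the identities (21)–(24) still hold. Let $\chi$ be the solution of (13) which tends to 1 as $s\to\infty$. Here (13) is a Sturm-Liouville problem in $k^2$, with $\psi_0=f_p'/f_p$. It has a single eigenvalue $k_c^2$ if $p>0$, and none otherwise. So $\chi$ has one zero if $p>0$ and $k<k_c$, and no zero in the other cases.

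Replace $\varepsilon$ by $\tau\varepsilon$ in (21), with $0\le\tau\le1$. This defines a nowhere-vanishing vector $(\Psi_\tau,Y_\tau)$, which deforms $(\chi,y)$ into $(\Psi,Y)$. For small $s$, its first component is non-zero for every $\tau$. At $s=\infty$ we have

$$j=-\frac1{\alpha'},\qquad y=-2\beta',\qquad \Theta=-\Delta\phi',\qquad \varepsilon=-\frac1{\Delta\alpha'\beta'},$$

and hence

$$(\Psi_\tau,Y_\tau)\big|_{s=\infty}=(1-2\tau,\;2\tau\nu'-2\beta'). \tag{25}$$

In particular, $\Psi$ is bounded as $s\to\infty$.

As $\tau$ increases, the vector (25) crosses the axis $\Psi_\tau=0$ once, at $Y_\tau=-\Delta<0$. This crossing is clockwise. As $s$ increases at $\tau=0$ or $\tau=1$, every crossing of that axis is also clockwise, because $\Psi_\tau'=Y_\tau$ at a zero. The total winding around the boundary of the $(s,\tau)$ rectangle is zero. Therefore $\Psi$ has exactly one more zero than $\chi$.

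The resulting instability does not depend on our choice of boundary condition. The other self-adjoint conditions for (24) fix the ratio $A/B$ in $\Psi\simeq A+Bs$. The corresponding operators have the same essential spectrum and agree on $C_c^\infty$. By (14), each has a growth rate at least as large as the greatest rate $\Omega_1(k)$ of the bounded modes.

Lastly, consider the approach to the Schwarzschild values $(a,b)=(1,0)$ at fixed $k$. Then $2-q\sim3b^2/4$, while $p$ and $\Delta$ are $1+O(b)$. Define $s_1$ by $(16k^2+4)e^{-2s_1}=2-q$, so that $s_1\to\infty$ and $bs_1\to0$. On compact ranges of $x=s-s_1$, we have $\Lambda/(2-q)\to1+e^{-2x}$ together with its derivatives. On the same ranges $e^{2\beta}\to16$, the quantities $X$, $W$ and $\phi'$ tend to zero, and $X/\Lambda\le1$.

Thus $U\to-2\,\mathrm{sech}^2x$. Cutoffs of $\mathrm{sech}\,x$ in (14) then give $\liminf\Omega_1^2\ge1/16$. Collecting these results:

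**(IV)** *For a singular soliton with $a>b$, all growth rates are real, and every wavenumber $k>0$ is unstable. If $a+2b\le0$, there is exactly one growing mode for each $k>0$. If $a+2b>0$, there are exactly two for $0<k<k_c$ and one for $k\ge k_c$. No self-adjoint boundary condition for (24) lowers the greatest growth rate. As $(a,b)\to(1,0)$ with $b\neq0$, that rate satisfies $\liminf\Omega_1(k)\ge1/(4M)$ for each fixed $k$.*

## 4. Conclusion

The bivalent source of [1] has the following dynamical properties.

(a) Its growing spherical perturbations are governed by the single equation (13). The consistency relation (2) makes the long-wavelength limit exactly soluble, and the number of real growing modes on each ray is fixed by the tension and the energy.

(b) Every singular soliton is unstable to bounded spherical perturbations, except the negative-energy one with $a=b=-1/\sqrt3$.

(c) If the gravitational and scalar masses differ, the growth rates are unbounded and follow the power law (20). A small extra dimension removes the Gregory-Laflamme mode of the black string, but it leaves these solitons with infinitely many growing modes.

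(d) Throughout the physical range $a>0>b$, every non-zero wavenumber is unstable, under every self-adjoint boundary condition. The instability remains fast as the scalar mass tends to zero. The limiting e-folding time is at most $4GM/c^3$, or about 20 microseconds for a solar mass.

These statements are linear and concern spherical perturbations. We have not examined non-spherical modes of the exceptional soliton, or counted complex growth rates for $a<b$. The results also assume that the vacuum metric extends to the singularity, so they do not apply to a star with a soliton exterior. Within those limits, the bare solitons of the physical range cannot be long-lived constituents of dark matter.
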